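\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Sharp $\epsilon$-regularity estimates for Perelman's reduced volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

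\begin{abstract}
Suppose that Perelman's reduced volume at scale $r$ is at least $1-\e$. We prove that, as $\e\to0$, the curvature at the base point satisfies $r^4|\Rm|^2\le(30+o(1))\e$, and that the Ricci flow is almost Euclidean on a ball of radius $(2-o(1))r\sqrt{\log(1/\e)}$. The constants $30$ and $2$ are optimal in every dimension. We also find the optimal constant for each derivative of the curvature, and the optimal power of $\e$ at each point of the ball.
\end{abstract}
\maketitle

\section{Introduction}

An $\e$-regularity theorem turns an almost Euclidean value of a monotone quantity into a curvature bound. For the Ricci flow, such results begin with Perelman's pseudolocality theorem \cite{P}. Hein--Naber \cite{HN} and Bamler \cite{Bam20a} proved them for the pointed $\mathcal W$-entropy and the Nash entropy. Recent work treats the volume ratio \cite{WZ}, flows with unbounded curvature \cite{HP}, and the relation between the Nash entropy and the Fisher metric \cite{CK}.

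For the reduced volume $\cV$, Yokota \cite{Yo} proved a gap theorem on ancient flows, and Cheng--Zhang \cite[Theorem 1.1]{CZ} proved the $\e$-regularity theorem: if $[t-2r^2,t]$ lies in the time interval of the flow, then
\[
\cV_{x,t}(r^2)\ge1-\e(n)\qquad\Longrightarrow\qquad r_{\Rm}(x,t)\ge r.
\]
Their proof is by compactness. It does not say how small the curvature is, or how large the regular region is, in terms of $1-\cV$. We give asymptotically optimal answers to both questions. To our knowledge, neither answer was known.

Throughout, $(M^n,g_t)_{t\in I}$, $n\ge2$, is a complete Ricci flow with bounded curvature on compact time intervals. Notation is collected in Section 2.1. Our hypothesis is
\begin{equation}\label{H}
[t-r^2,t]\subset I,\qquad \cV_{x,t}(r^2)\ge1-\e,
\end{equation}
and we always write
\[
L:=2\sqrt{\log(1/\e)}.
\]

\begin{Theorem}\label{A}
For any $m\ge0$ and $\delta>0$ there is $\bar\e(n,m,\delta)>0$ such that \eqref{H} with $\e\le\bar\e$ implies
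\[
\sum_{k=0}^m c_k\,r^{2k+4}|\nabla^k\Rm|^2(x,t)\le(1+\delta)\e,\qquad c_k:=\frac{2^{k-1}}{k!\,(k+3)(2k+5)}.
\]
In particular, $r^4|\Rm|^2(x,t)\le30(1+\delta)\e$. In no dimension can any $c_k$ be replaced by a larger number.
\end{Theorem}

Away from the base point the curvature is governed by the following function of $\rho\in[0,1]$ and $\tau\in[0,1)$:
\begin{equation}\label{Psi}
\Psi(\rho,\tau):=\min_{0\le\zeta\le1}\Big(\frac{1-\zeta^2}2+\frac{(\zeta-\rho)^2}{1-\tau}\Big)=
\begin{cases}\dfrac12-\dfrac{\rho^2}{1+\tau},&\rho\le\dfrac{1+\tau}2,\\[2ex] \dfrac{(1-\rho)^2}{1-\tau},&\rho\ge\dfrac{1+\tau}2.\end{cases}
\end{equation}
Note that $(1-\rho)^2/4\le\Psi\le(1-\rho^2)/2$ and $-1\le\partial_\rho\Psi\le0$.

\begin{Theorem}\label{B}
For any $m\ge0$ and $\delta\in(0,1)$ there is $\bar\e(n,m,\delta)>0$ such that \eqref{H} with $\e\le\bar\e$ implies the following.
\begin{enumerate}[(a)]
\item If $d_{g_t}(x,y)=\rho Lr$ and $\rho,\tau\in[0,1-\delta]$, then
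\[
r^{k+2}|\nabla^k\Rm|(y,t-\tau r^2)\le\e^{\Psi(\rho,\tau)-\delta}\qquad\text{for }0\le k\le m.
\]
\item $\inj_{g_t}(x)\ge(1-\delta)Lr$.
\end{enumerate}
In every dimension, the exponent $\Psi(\rho,\tau)$ for $|\Rm|$ is optimal at each $(\rho,\tau)$, and \eqref{H} can hold with $\inj_{g_t}(x)=Lr$.
\end{Theorem}

\begin{Theorem}\label{C}
For any $\delta\in(0,1)$ there are $\bar\e(n,\delta)>0$ and $A(n,\delta)<\infty$ with the following property. Assume \eqref{H} with $\e\le\bar\e$, and let $[t-T,t]\subset I$. Then
\[
r_{\Rm}(x,t)\ge c(n)\min\{Lr,\sqrt T\},
\]
where $c(n)>0$. If $T\le A^{-1}(Lr)^2$ or $T\ge A(Lr)^2$, then $c(n)$ can be replaced by $1-\delta$. In particular, on an ancient flow
\[
r_{\Rm}(x,t)\ge2(1-\delta)\,r\sqrt{\log(1/\e)}.
\]
For $n\ge4$ the constant $2$ is optimal, even among Ricci-flat manifolds.
\end{Theorem}

\begin{Remark}
The theorem of Cheng--Zhang follows from the case $T=2r^2$. Two questions remain open here. We do not determine the largest admissible $\bar\e$. Also, we do not know whether $c(n)$ can be replaced by $1-\delta$ when $T$ is comparable to $(Lr)^2$; our method would require a backward uniqueness theorem for singular limits of Ricci flows.
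\end{Remark}

The proofs have three main steps.
\begin{enumerate}[(1)]
\item We show directly that the Nash entropy at $(x,t)$ is at least $-C\e\log(1/\e)$. As in \cite{CZ}, the link between the two quantities is Perelman's lower bound for the heat kernel. (For their relation on ancient flows, see \cite{Xu}.)
\item We transfer this bound to every point at which the heat kernel is much larger than $\e\log(1/\e)$. Bamler's theorem, applied inductively, and a barrier argument then give Theorem \ref{B}, from which Theorem \ref{C} follows.
\item We write the decay of the $\cL$-Jacobian as the integral of a square. Theorem \ref{B} allows us to linearize the quantity being squared, with error $o(\sqrt\e)$. Its Hermite coefficients are multiples of the symmetrized derivatives of the curvature at $(x,t)$, so Theorem \ref{A} becomes Bessel's inequality.
\end{enumerate}
On a Ricci-flat manifold, the value $c_0=1/30$ agrees with Gray's expansion \cite{Gr} of the volume of small balls.

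Finally, Theorem \ref{B} and the Rauch comparison theorem give the following form of the volume estimate in \cite{CZ}, where the range of radii was not explicit in terms of $1-\cV$.

\begin{Corollary}
If \eqref{H} holds with $\e\le\bar\e(n,\delta)$, then $\Vol_{g_t}B_{g_t}(x,r')\ge(1-\delta)\omega_n(r')^n$ for all $r'\le(1-\delta)Lr$. Here $\omega_n$ is the volume of the Euclidean unit ball.
\end{Corollary}

\section{Preliminaries}

\subsection{Definitions}
We write $d_s$ and $B_s$ for distances and balls of $g_s$, and $\Box=\partial_t-\Delta$. In an orthonormal frame, $R_{ij}=R_{ipjp}$ and $|\Rm|^2=\sum R_{ipjq}^2$; all tensor norms are sums of squares of components. The curvature radius $r_{\Rm}(x,t)$ is the supremum of all $r$ such that $[t-r^2,t]\subset I$ and $|\Rm|\le r^{-2}$ on $B_t(x,r)\times[t-r^2,t]$.

The reduced distance and the reduced volume based at $(x,t)$ are
\[
\ell(y,\tau)=\frac1{2\sqrt\tau}\inf_\gamma\int_0^\tau\sqrt\sigma\,\big(R+|\gamma'|^2\big)_{g_{t-\sigma}}d\sigma,\qquad
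\cV_{x,t}(\tau)=\int_Mu\,dg_{t-\tau},
\]
where $\gamma$ runs from $x$ to $y$ and $u=(4\pi\tau)^{-n/2}e^{-\ell}$. The integral over $\gamma$ is denoted by $\cL(\gamma)$. The conjugate heat kernel and the Nash entropy are
\[
d\nu_{x,t|s}=K(x,t|\cdot,s)\,dg_s=(4\pi(t-s))^{-n/2}e^{-f}dg_s,\qquad \cN_{x,t}(t-s)=\int_Mf\,d\nu_{x,t|s}-\frac n2.
\]

Whenever \eqref{H} is assumed, we normalize $t=0$ and $r=1$. We put $\Lambda=\log(1/\e)=L^2/4$. Positive constants $c,C$ may depend on $n$ and on fixed parameters such as $m$ and $\delta$, but not on $\e$ or on the flow. The number $\e$ is taken small in terms of these parameters. The symbol $O^*(a)$ denotes a quantity bounded by $L^Ca$.

\subsection{Perelman's $\cL$-geometry}
For $v\in T_xM$, let $\gamma_v$ be the $\cL$-geodesic with $\sqrt\sigma\gamma_v'(\sigma)\to v$ as $\sigma\to0$. The curve $\bar\gamma(s)=\gamma_v(s^2)$ solves
\begin{equation}\label{geo}
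\nabla_{\bar\gamma'}\bar\gamma'-2s^2\nabla R+4s\Ric(\bar\gamma')=0,\qquad\bar\gamma'(0)=2v.
\end{equation}
Let $J_v(\tau)$ be the Jacobian of $v\mapsto\gamma_v(\tau)$, and set
\[
d\mu=\pi^{-n/2}e^{-|v|^2}dv,\qquad j_v(\tau)=(4\tau)^{-n/2}\exp\Big(|v|^2-\frac{\cL(\gamma_v|_{[0,\tau]})}{2\sqrt\tau}\Big)J_v(\tau).
\]
Then $j_v(0+)=1$. Let $\Omega(\tau)$ be the set of $v$ for which $\gamma_v|_{[0,\tau]}$ is the unique minimizer and has no conjugate points.

\begin{Theorem}[{\cite[\S7 and Corollary 9.5]{P}, \cite{Ye}}]\label{Per}
The function $\ell$ is locally Lipschitz, and
\begin{gather}
2\partial_\tau\ell+|\nabla\ell|^2-R+\ell/\tau=0\quad\text{almost everywhere},\label{HJ}\\
2\Delta\ell-|\nabla\ell|^2+R+(\ell-n)/\tau\le0\quad\text{as distributions, for each }\tau.\label{ell}
\end{gather}
Moreover $u\le K$, $\cV$ is non-increasing, $j_v(\tau)\le1$ on $\Omega(\tau)$, and
\begin{equation}\label{Vj}
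\cV_{x,t}(\tau)=\int_{\Omega(\tau)}j_v(\tau)\,d\mu(v).
\end{equation}
\end{Theorem}

\subsection{Bamler's estimates and structure theory}
The following results were stated for closed manifolds. They hold in our setting by \cite[Appendix A]{Bam21}.

\begin{Theorem}[{\cite[Proposition 5.2 and Theorems 5.9, 6.1, 7.1, 8.1, 10.3]{Bam20a}}]\label{Bam}
Let $[t_0,t]\subset I$, $\tau=t-t_0$, $\cN=\cN_{x,t}(\tau)$ and $\cN^*(y,s)=\cN_{y,s}(s-t_0)$.
\begin{enumerate}[(a)]
\item $-\cN=\int_0^\tau2\sigma(1-\frac\sigma\tau)\int_M|\Ric+\nabla^2f-\frac g{2\sigma}|^2d\nu_{x,t|t-\sigma}\,d\sigma$. In particular, $\cN$ is nonpositive and non-increasing in $\tau$.
\item $\Box\cN^*\le0$. Hence $\int_M|\cN^*(\cdot,s)|\,d\nu_{x,t|s}\le|\cN|$ for $t_0<s<t$.
\item If $R\ge-A/\tau$ on $M\times[t_0,t]$, then $f(\cdot,t_0)\ge\cN-C(n,A)$ and $\Vol B_t(x,\sqrt\tau)\le C(n,A)e^{\cN}\tau^{n/2}$.
\item If $|\Rm|\le1/\tau$ on $B_t(x,\sqrt\tau)\times[t_0,t]$, then $\Vol B_t(x,\sqrt\tau)\ge c(n)e^{\cN}\tau^{n/2}$.
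\item For each $\eta\in(0,1)$ there is $\beta(n,\eta)>0$ such that, if $\cN\ge-\beta$, then $|\Rm|\le\eta/\tau$ and $\cN^*\ge-\eta$ on $B_t(x,\sqrt\tau/\eta)\times([t_0+\eta\tau,t+\tau/\eta]\cap I)$.
\end{enumerate}
\end{Theorem}

The next two theorems are used only for Theorem \ref{C}.

\begin{Theorem}[{Backward pseudolocality, \cite[Theorem 2.47]{Bam20c}}]\label{back}
For $\alpha\in(0,1)$ there is $c(n,\alpha)>0$ such that the following holds. If $[t-r^2,t]\subset I$, $\Vol B_t(x,r)\ge\alpha r^n$, and $|\Rm|(\cdot,t)\le(\alpha r)^{-2}$ on $B_t(x,r)$, then $|\Rm|\le(cr)^{-2}$ on $B_t(x,(1-\alpha)r)\times[t-(cr)^2,t]$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorems 2.5, 2.16]{Bam20c}, \cite[\S\S9.4, 9.5]{Bam20b}}]\label{static}
Let $(M^i,g^i_t,x_i)_{t\in[-T_i,0]}$ be pointed Ricci flows with $T_i\to\infty$ and $\cN_{x_i,0}(1)\ge-C$. Assume that $\int_{-T}^0\int|\Ric|^2d\nu_{x_i,0|t}\,dt\to0$ for every $T$. Then, along a subsequence, the following hold.
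\begin{enumerate}[(a)]
\item The regular part of the $\mathbb F$-limit is a static flow $\mathcal R=(\mathcal R_X,g_X)\times(-\infty,0)$. There are time-preserving embeddings $\psi_i$ of open sets exhausting $\mathcal R$ into $M^i\times[-T_i,0)$ such that $\psi_i^*g^i\to g_X$ and $\psi_i^*\partial_t\to\partial_t$ locally smoothly.
\item Fix $c>0$ and $s<-c^2$. If $|\Rm|\le C$ on $B_s(y_i,c)\times[s-c^2,s+c^2]$ and $\nu_{x_i,0|s}(B_s(y_i,c))\ge C^{-1}$, then $\psi_i^{-1}(y_i,s)$ is defined for large $i$ and stays in a compact subset of $\mathcal R$.
\end{enumerate}
\end{Theorem}

For this formulation of (b), see also \cite[\S2]{Bam21}.

\section{Local estimates for the $\cL$-Jacobian}

Suppose that $\gamma_v$ has no conjugate points on $(0,\tau]$. The nearby $\cL$-geodesics define a smooth branch of $\ell$ near $\gamma_v$, whether or not they minimize. This branch satisfies \eqref{HJ}, and $\nabla\ell=X:=\gamma_v'$. Along $\gamma_v$, at backward time $\sigma$, define
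\begin{align*}
E&=\Ric+\nabla^2\ell-\frac g{2\sigma},\\
H_{ij}&=R_{ipjq}X_pX_q-\frac{R_{ij}}{2\sigma}+(\nabla_iR_{jp}+\nabla_jR_{ip}-2\nabla_pR_{ij})X_p-\partial_\sigma R_{ij}-\tfrac12\nabla_i\nabla_jR+R_{ip}R_{pj}.
\end{align*}
We regard these as matrices in an orthonormal frame solving $\nabla_Xe_i=-\Ric(e_i)$. The tensor $H$ is Hamilton's Harnack expression. The next lemma is the computation of \cite[\S7]{P}, with the square term retained.

\begin{Lemma}\label{Jac}
We have
\begin{gather}
E(\sigma)=-\sigma^{-3/2}\int_0^\sigma s^{3/2}(H+E^2)\,ds,\label{Ric}\\
-\log j_v(\tau)=2\int_0^\tau\sigma\big(1-\sqrt{\sigma/\tau}\big)|E(\sigma)|^2d\sigma.\label{logj}
\end{gather}
\end{Lemma}

\begin{proof}
Put $S=\nabla^2\ell$. Differentiating \eqref{HJ} twice and using $\partial_\sigma g=2\Ric$ gives
\[
(\partial_\sigma+\nabla_X)S_{ij}=-(S^2)_{ij}-\frac{S_{ij}}{2\sigma}-R_{ipjq}X_pX_q+\tfrac12\nabla_i\nabla_jR-(\nabla_iR_{jp}+\nabla_jR_{ip}-\nabla_pR_{ij})X_p.
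\]
In the moving frame, this says that $B=S+\Ric$ solves $B'+B^2+\frac B{2\sigma}=-H$. Equivalently,
\[
E'+\tfrac3{2\sigma}E+E^2=-H.
\]
By the linearization of \eqref{geo}, a Jacobi field vanishing at $s=0$ satisfies $Y=s(w+O(s^2))$ and $\nabla_sY=w+O(s^2)$. So $E$ is bounded near $\sigma=0$, and \eqref{Ric} follows.

Next, $q:=\frac d{d\sigma}\ell(\gamma_v(\sigma),\sigma)=\frac12(R+|X|^2-\ell/\sigma)$ satisfies $q'+\frac3{2\sigma}q=-\tr H$ by \cite[(7.3)]{P}, and $\sigma^{3/2}q\to0$ as $\sigma\to0$. Since $(\log J_v)'=\Delta\ell+R$, we obtain
\[
(\log j_v)'=\tr E-q=-\sigma^{-3/2}\int_0^\sigma s^{3/2}|E|^2ds.
\]
One more integration gives \eqref{logj}.
\end{proof}

We now linearize $E$. For a field $U(y,\sigma)$ of algebraic curvature tensors on a Euclidean ball, define
\begin{align*}
\mathcal H[U]_{ij}(\sigma,v)&=\tfrac14e^{|v|^2}\partial_{v_p}\partial_{v_q}\Big(e^{-|v|^2}U_{ipjq}(2\sqrt\sigma v,\sigma)\Big),\\
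\mathcal E[U](\sigma,v)&=-\sigma^{-3/2}\int_0^\sigma s^{1/2}\,\mathcal H[U](s,v)\,ds.
\end{align*}

\begin{Lemma}\label{lin}
Let $(g_s)_{s\in[-T,0]}$, $T\le1$, be a (not necessarily complete) Ricci flow on the Euclidean ball $B(0,D)$, $D\le10L$. Suppose that
\begin{equation}\label{close}
|\partial^k(g_s-g_{\R^n})|\le\omega\le\e^c\qquad\text{for }k\le6.
\end{equation}
Let $U(y,\sigma)$ denote the components of $\Rm(y,-\sigma)$. Take $(0,0)$ as base point, with an orthonormal basis $O(\omega)$-close to the standard one. If $2|v|\sqrt T\le D-1$ and $0<\sigma\le T$, then
\begin{equation}\label{curve}
\frac{\gamma_v(\sigma)}{2\sqrt\sigma}=v+O^*(\omega),\qquad\sqrt\sigma X=v+O^*(\omega),\qquad\frac{\partial_v\gamma_v(\sigma)}{2\sqrt\sigma}=\mathrm{Id}+O^*(\omega).
\end{equation}
In particular, $\gamma_v$ has no conjugate points. Moreover,
\begin{equation}\label{Elin}
|E|\le h_v:=\sup_{0<\sigma\le T}\sigma|H|=O^*(\omega),\qquad E=\mathcal E[U]+O^*(\omega^2).
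\end{equation}
\end{Lemma}

\begin{proof}
In coordinates, \eqref{geo} reads $\bar\gamma''=F(s,\bar\gamma,\bar\gamma')$, where $F$ and its first derivatives in $(\bar\gamma,\bar\gamma')$ are $O^*(\omega)$ as long as $|\bar\gamma'|\le CL$. This gives \eqref{curve}. For the same reason, the moving frame is $O^*(\omega)$-close to the coordinate frame. Clearly $h_v=O^*(\omega)$. By \eqref{Ric}, the continuous function $b(\sigma)=\sup_{(0,\sigma]}|E|$ satisfies $b\le\frac23h_v+\frac25\sigma b^2$, and it is bounded near $0$. Hence $b\le h_v$ by continuity.

The identity $\nabla_qR_{ipjq}=\nabla_pR_{ij}-\nabla_iR_{pj}$ and the evolution equation of $\Ric$ give
\[
H_{ij}=R_{ipjq}\Big(X_pX_q-\frac{\delta_{pq}}{2\sigma}\Big)-X_p\nabla_qR_{ipjq}-X_q\nabla_pR_{ipjq}+\nabla_p\nabla_qR_{ipjq}+\Rm*\Rm.
\]
Expanding $\mathcal H[U]$ and using \eqref{curve}, we get $\sigma H=\mathcal H[U]+O^*(\omega^2)$. Now substitute this into \eqref{Ric}.
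\end{proof}

\begin{Remark}\label{normal}
Suppose that $|\nabla^k\Rm|\le\omega'\le\e^c$ on $B_0(x,D)\times[-T,0]$ for $k\le k_0$, where $D\le L$. Pull the flow back to $B(0,D)\subset T_xM$ by the exponential map of $g_0$. Then $\partial^k(g_s-g_{\R^n})=O^*(\omega')$ for $k\le k_0$. For $s=0$ this is the standard estimate in normal coordinates, obtained by differentiating the Jacobi equation. For $s<0$ it follows by integrating the Ricci flow equation. No injectivity radius bound is needed.
\end{Remark}

\section{The proof of Theorem \ref{B}}

In this section and the next two we prove the estimates. All optimality statements are proved in Section \ref{opt}.

\subsection{Estimates for the Nash entropy}

\begin{Proposition}\label{Nash}
Assume \eqref{H}. Then $|\cN_{x,0}(1-\delta)|\le C(n,\delta)\,\e\Lambda$.
\end{Proposition}

\begin{proof}
Let $0<\tau\le1-\delta$. By the maximum principle $R\ge-\frac n{2\delta}$ on $M\times[-1+\delta,0]$, so $\ell\ge-C$. By \eqref{ell},
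\[
d\mathfrak m_\tau:=-\tfrac12\big(2\Delta\ell-|\nabla\ell|^2+R+(\ell-n)/\tau\big)u\,dg_{-\tau}
\]
is a nonnegative measure. Let $G=G(\ell)$ be an affine function of $\ell$, or $e^{\ell/2}$. Integration by parts and \eqref{HJ} give, respectively,
\begin{align}
\int G\,d\mathfrak m_\tau&=-\frac12\int\Big((G-2G')|\nabla\ell|^2+GR+G\,\frac{\ell-n}\tau\Big)u\,dg,\label{m1}\\
\frac d{d\tau}\int Gu\,dg&=\frac12\int\Big((G-G')\Big(|\nabla\ell|^2+\frac\ell\tau\Big)+(G+G')R-\frac{nG}\tau\Big)u\,dg.\label{m2}
\end{align}
These operations are justified because the curvature is bounded: locally uniformly in $\tau$, the function $\ell$ grows quadratically and its first derivatives grow at most quadratically \cite[Chapter 7]{CC}.

Put $P(\tau)=\int(\ell-\frac n2)u\,dg$. Comparing \eqref{m1} and \eqref{m2}, we find for almost every $\tau$ that
\[
\cV'=-\mathfrak m_\tau(M),\qquad(\tau P)'=-\tau\int\Big(\ell-\frac n2+1\Big)d\mathfrak m_\tau\ge-\tau\int\ell\,d\mathfrak m_\tau.
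\]
For $G=e^{\ell/2}$ the gradient term in \eqref{m1} vanishes. Hence
\[
\tau\int e^{\ell/2}d\mathfrak m_\tau\le\frac12\int\Big(n+\frac n{2\delta}-\ell\Big)e^{\ell/2}u\,dg\le C\cV\le C.
\]
Since $\ell\le2\Lambda+2\e e^{\ell/2}$, it follows that $(\tau P)'\ge2\Lambda\tau\cV'-C\e$. We also have $P\ge-C$ and $1-\cV(\tau)\le\e$. Integrating from $0$ therefore gives $P\ge-(2\Lambda+C)\e$.

Finally, with $\cN=\cN_{x,0}(\tau)$,
\[
\cN=P+\int\Big(f-\frac n2\Big)(K-u)\,dg-\int u\log\frac Ku\,dg.
\]
Here $0\le u\log(K/u)\le K-u$ and $\int(K-u)\,dg\le\e$. Also $f\ge\cN-C$ by Theorem \ref{Bam}(c). Thus $(1-\e)|\cN|\le(2\Lambda+C)\e$.
\end{proof}

The next lemma uses the cone-splitting idea of \cite{Bam20c}: the difference of two almost soliton potentials has an almost parallel gradient.

\begin{Lemma}\label{root}
For $\theta\in(0,\frac12)$ and $A\ge1$ there are $\beta_0,C>0$, depending on $n,\theta,A$, such that the following holds. If $[s-b,s]\subset I$ and $|\cN_{z,s}(b)|\le\beta$ with $0<\beta\le\beta_0$, then
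\[
b\,|\Rm|(\cdot,s-b/2)\le C\beta^{1/2-\theta}\qquad\text{on }B_s(z,A\sqrt b).
\]
\end{Lemma}

\begin{proof}
Let $b=1$ and $s=0$. Consider any sequence of such flows, based at $z_i$, with $\beta_i\to0$. It suffices to prove the estimate along a subsequence, with $C$ independent of $i$. By Theorem \ref{Bam}(d),(e), a subsequence converges smoothly on $(-1,0]$ to a complete flat flow, and the heat kernels converge too. By Theorem \ref{Bam}(a), $\nabla^2f=g/(2|t|)$ on the limit. So the limit is $\R^n$, and we use its coordinates.

Let $e_0=0$, and let $e_1,\dots,e_n$ be the standard basis. The balls $B(e_a,\frac1{10n})$ have $\nu_{z_i,0|-1/8}$-measure at least $c$. By Theorem \ref{Bam}(b), they contain points $z_{i,a}$ with $|\cN_{z_{i,a},-1/8}(7/8)|\le C\beta_i$. We may assume that $z_{i,a}\to z_a$. The points $z_0,\dots,z_n$ are affinely independent.

Let $f_{i,a}$ be the potential of the conjugate heat kernel based at $(z_{i,a},-1/8)$. Put $\sigma=-\frac18-t$ and $E_{i,a}=\Ric+\nabla^2f_{i,a}-\frac g{2\sigma}$. On $Q=B(0,A+2)\times[-\frac34,-\frac14]$ we have $f_{i,a}\to|\cdot-z_a|^2/(4\sigma)$ smoothly. So $E_{i,a}$ is bounded in every $C^k(Q)$, and $\int_Q|E_{i,a}|^2\le C\beta_i$ by Theorem \ref{Bam}(a). Interpolation gives $|\nabla E_{i,a}|\le C\beta_i^{1/2-\theta}$ on $B(0,A+1)\times\{-\frac12\}$.

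The vector fields $Y_a=\nabla(f_{i,a}-f_{i,0})$, $1\le a\le n$, converge to a constant basis of $\R^n$, and $\nabla Y_a=E_{i,a}-E_{i,0}$. The Ricci identity now gives $|\Rm|\le C\sum_a|\nabla^2Y_a|\le C\beta_i^{1/2-\theta}$.
\end{proof}

\subsection{The regular region}
Assume \eqref{H}, fix $\delta<\frac1{100}$, and set
\[
t_0=-1+\delta,\qquad t_1=-1+\tfrac32\delta,\qquad t_2=-1+2\delta,\qquad\cN^*(y,s)=\cN_{y,s}(s-t_0).
\]
Choose $\eta=\eta(n,\delta)\in(0,1)$ so small that $|\Rm|\le\eta$ on $\{y\}\times[t_1,0]$ implies $|R|\le1$ and $(1+\delta)^{-1}g_0\le g_s\le(1+\delta)g_0$ there.

\begin{Proposition}\label{region}
We have $|\Rm|\le\eta$ on $B_0(x,(1-2\delta)L)\times[t_1,0]$. Moreover, if $d_0(x,y)=\rho L$ with $\rho\le1-3\delta$, then
\begin{equation}\label{init}
|\Rm|(y,t_1)\le\e^{(1-\rho^2)/2-4\delta}.
\end{equation}
\end{Proposition}

\begin{proof}
Say that $D$ is \emph{good} if $|\Rm|\le\eta$ and $\cN^*\ge-\eta$ on $B_0(x,D)\times[t_1,0]$. By Proposition \ref{Nash} and Theorem \ref{Bam}(e), $D=2$ is good.

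Suppose that $D\in[2,(1-2\delta)L]$ is good, and let $d:=d_0(x,y)\le D-1$. Test $\ell$ with minimizing $g_0$-geodesics from $x$, parametrized proportionally to $\sqrt\sigma$. This gives
\[
\ell(\cdot,|t_2|)\le\frac{(1+\delta)(d+1)^2}{4(1-2\delta)}+1\qquad\text{on }B_0(y,1).
\]
By Theorem \ref{Bam}(d), $\Vol_{g_{t_2}}B_0(y,1)\ge c$. Since $K\ge u$, we get a lower bound for $\nu_{x,0|t_2}(B_0(y,1))$. Theorem \ref{Bam}(b) and Proposition \ref{Nash} then yield a point $z\in B_0(y,1)$ with
\begin{equation}\label{z}
|\cN^*(z,t_2)|\le\beta:=C\e\Lambda\exp\Big(\frac{(1+\delta)(d+1)^2}{4(1-2\delta)}\Big)\le C\Lambda\e^\delta.
\end{equation}
The constants do not depend on $D$. For small $\e$, Theorem \ref{Bam}(e) at $(z,t_2)$ shows that $|\Rm|\le\eta$ and $\cN^*\ge-\eta$ on $B_{t_2}(z,10)\times[t_1,0]$. This set contains $B_0(y,3)\times[t_1,0]$. As $y$ was arbitrary, $D+1$ is good. By induction, $(1-2\delta)L$ is good.

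In particular, \eqref{z} is available whenever $d=\rho L$ with $\rho\le1-3\delta$, and then $\beta\le\e^{1-\rho^2-5\delta}$. Apply Lemma \ref{root} at $(z,t_2)$ with $b=\theta=\delta$ and $A=2/\sqrt\delta$. We obtain $|\Rm|(y,t_1)\le C\beta^{1/2-\delta}$, which implies \eqref{init}.
\end{proof}

\subsection{The barrier argument}

\begin{proof}[Proof of Theorem \ref{B}(a)]
Consider the compact set
\[
\mathcal D=\{(y,s):\ t_1\le s\le0,\ d_s(x,y)\le(1-4\delta)L\}.
\]
By Proposition \ref{region}, it lies in $B_0(x,(1-3\delta)L)\times[t_1,0]$, and $d_s(x,\cdot)$ and $d_0(x,\cdot)$ agree on it up to a factor $1+\delta$. Fix a smooth function $\xi$ with $\xi=2$ on $[0,1]$, $\xi(d)=d$ for $d\ge3$, and $0\le\xi'\le1$. Set
\[
\varrho=\xi(d_s(x,\cdot))/L,\qquad W=\e^{\Psi(\varrho,-s)-8\delta-\delta(1+s)}.
\]
At $s=t_1$ we have $|\Rm|<W$, by \eqref{init} and $\Psi\le(1-\varrho^2)/2$. On the lateral boundary $\Psi\le4\delta$, so $W\ge1>|\Rm|$.

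Suppose that $|\Rm|=W$ at some point of $\mathcal D$, at a first time. We replace $W$ near this point by a smooth upper support function $\widetilde W$, as follows. Replace $\Psi$ by the one of the two formulas in \eqref{Psi} which is valid at the point, choosing the first on the interface. This is permissible because the first formula is everywhere at most $\Psi$. Both formulas satisfy, at the point,
\[
\Psi_\tau=\tfrac14\Psi_\rho^2,\qquad-1\le\Psi_\rho\le0,\qquad\Psi_{\rho\rho}\ge-2.
\]
Where $d_s\ge1$, replace $d_s$ by an upper support function with $\Box d_s\ge-C$, using \cite[Lemma 8.3(a)]{P} and Calabi's trick. Then $\Box\varrho\ge-C/L$ and $|\nabla\varrho|\le1/L$. Since $L^2=4\Lambda$,
\[
\frac{\Box\widetilde W}{\widetilde W}=\Lambda\big(\Psi_\tau+\delta-\Psi_\rho\Box\varrho+\Psi_{\rho\rho}|\nabla\varrho|^2\big)-\Lambda^2\Psi_\rho^2|\nabla\varrho|^2\ge\delta\Lambda-CL.
\]
On the other hand, at the touching point $\Box\widetilde W\le\Box|\Rm|\le C|\Rm|^2\le C\widetilde W$. This is impossible for small $\e$. Hence $|\Rm|<W$ on $\mathcal D$.

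With $\rho=d_0(x,y)/L$, we have shown that $|\Rm|(y,s)\le\e^{\Psi(\rho,-s)-11\delta}$ for $\rho\le1-6\delta$ and $s\in[t_1,0]$. For $s\ge t_2$, Shi's estimates bound all derivatives of the curvature in this region. By interpolation, for $k\le m$, $\rho\le1-7\delta$ and $s\ge t_2$,
\[
|\nabla^k\Rm|(y,s)\le C\Big(\sup_{B_s(y,1)}|\Rm|(\cdot,s)\Big)^{1-\delta}\le\e^{\Psi(\rho,-s)-13\delta}.
\]
Replacing $\delta$ by $\delta/13$ proves (a).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Let $T=1-\delta/4$ and $D=(1-\delta/4)L$. Since $\Psi\ge(1-\rho)^2/4$, part (a), applied with a smaller $\delta$, gives $|\nabla^k\Rm|\le\e^c$ on $B_0(x,D)\times[-T,0]$ for $k\le6$. So Remark \ref{normal} and Lemma \ref{lin} apply.

Suppose that $\iota:=\inj_{g_0}(x)<(1-\delta)L$. By Theorem \ref{Bam}(d), Proposition \ref{Nash} and the Cheeger--Gromov--Taylor estimate, $b:=\min\{\iota,1\}\ge c$. The map $\exp_x$ has no critical points in $B(0,D)$, so there is a geodesic loop at $x$ of length $2\iota$. Let $e$ be its initial unit vector. Then $d_0(x,\exp_x((\iota+b)e))\le\iota-b$.

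Consider any $v$ with $|2\sqrt Tv-(\iota+b)e|\le b/4$. By \eqref{curve}, $d_0(x,\gamma_v(T))\le\iota-b/2$. Testing with a minimizing $g_0$-geodesic, we get, as $\e\to0$,
\[
\ell(\gamma_v(T),T)\le\frac{(\iota-b/2)^2}{4T}+o(1),\qquad\text{whereas}\qquad\frac{\cL(\gamma_v|_{[0,T]})}{2\sqrt T}=|v|^2+o(1)\ge\frac{\iota^2}{4T}.
\]
Thus $v\notin\Omega(T)$. These vectors form a set of $\mu$-measure at least $ce^{-(\iota+2)^2/4T}\ge c\e^{1-\delta}>\e$. But \eqref{Vj} gives $\mu(\Omega(T))\ge\cV_{x,0}(T)\ge1-\e$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{A}}

\subsection{An algebraic identity}
For a tensor $Z_{a_1\dots a_k;ipjq}$, let $\Sym Z$ be its symmetrization in the $k+2$ indices $a_1,\dots,a_k,p,q$. The following identity is familiar from the theory of normal coordinates.

\begin{Lemma}\label{alg}
Suppose that $Z$ is symmetric in $a_1,\dots,a_k$, is an algebraic curvature tensor in $ipjq$, and (if $k\ge1$) satisfies the second Bianchi identity in $a_k,i,p$. Then
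\[
|\Sym Z|^2=\frac{k+3}{4(k+1)}|Z|^2.
\]
\end{Lemma}

\begin{proof}
The left side is the average of $\langle Z,\pi Z\rangle$ over the permutations $\pi$ of the $k+2$ indices. This pairing depends only on the ordered pair of indices that $\pi$ places in the slots of $p$ and $q$. It is unchanged if $\pi Z$ is antisymmetrized in $i,p$. If $p$ is not in its own slot, then one of the two Bianchi identities shows that this antisymmetrization equals $\frac12\pi'Z$, where $\pi'$ is obtained by exchanging $p$ with the index in its slot. The same holds for $q$.

So the pairing is $|Z|^2$ for the pair $(p,q)$. It is $\frac12|Z|^2$ for the $2k+1$ pairs $(q,p)$, $(a_l,q)$, $(p,a_l)$, and $\frac14|Z|^2$ for the other $k(k+1)$ pairs. The sum over all $(k+1)(k+2)$ pairs is $\frac14(k+2)(k+3)|Z|^2$.
\end{proof}

\subsection{The Hermite coefficients of $E$}
Let $\He_l=e^{|v|^2}(-\partial_v)^le^{-|v|^2}$ be the $l$-th Hermite tensor. Recall that
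\begin{equation}\label{Pars}
\int|F|^2d\mu=\sum_{l\ge0}\frac1{2^l\,l!}\Big|\int F\otimes\He_l\,d\mu\Big|^2,
\end{equation}
and that $\partial_p\He_l$ is $2l$ times the symmetrization of $e_p\otimes\He_{l-1}$.

Assume \eqref{H}, and fix $T\in(0,1)$ with $T^{-(m+2)}<1+\delta$. By Theorem \ref{B}(a), for $k\le m+6$ and $\sigma\le T$,
\[
|\nabla^k\Rm|(y,-\sigma)\le\e^{\frac12-\frac1{1000}}\exp\Big(\frac{d_0(x,y)^2}{4(1+\sigma)}\Big)\le\e^{0.459}\qquad\text{on }B_0(x,L/5).
\]
Pull back by $\exp_x$. By Remark \ref{normal}, \eqref{close} holds on $B(0,L/5)$ with $\omega=\e^{0.45}$, for all $k\le m+6$. Let $U$ be as in Lemma \ref{lin}. Covariant and coordinate derivatives of $U$ differ by $O(\omega^2)$. Therefore, for $|v|\le L/20$,
\begin{align}
|\partial_y^kU|(2\sqrt\sigma v,\sigma)&\le2\e^{\frac12-\frac1{1000}}e^{|v|^2/2}&&(k\le m+1),\label{growth}\\
(\partial_\sigma+\Delta_{\R^n})\partial_y^kU&=O(\omega^2)&&(k\le m).\label{heat}
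\end{align}
The second line comes from $\Box\Rm=\Rm*\Rm$.

Let $\chi(v)\in[0,1]$ be a cutoff function with uniformly bounded derivatives, supported in $\{|v|\le L/20\}$ and equal to $1$ on $\{|v|\le L/20-1\}$. We write $\approx$ for equality up to $O(\e^{\frac12+\frac1{400}})$, uniformly in $\sigma\in(0,T]$.

\begin{Proposition}\label{coef}
For $0\le k\le m$,
\[
\int\chi E(\sigma,\cdot)\otimes\He_{k+2}\,d\mu\approx-\frac{2(k+1)(k+2)}{k+3}(2\sqrt\sigma)^k\Sym\nabla^k\Rm(x,0).
\]
\end{Proposition}

\begin{proof}
Below, $U$ and its derivatives are evaluated at $(2\sqrt\sigma v,\sigma)$. By \eqref{growth}, every integral in which a derivative falls on $\chi$ is bounded by
\[
L^C\e^{\frac12-\frac1{1000}}e^{-(L/20-1)^2/2}=\e^{\frac12-\frac1{1000}+\frac1{200}-o(1)}\approx0.
\]
Integration by parts gives
\[
\frac d{d\sigma}\int\chi\,\partial_y^kU\,d\mu=\int\chi\,(\partial_\sigma+\Delta_{\R^n})\partial_y^kU\,d\mu+\frac1{2\sqrt\sigma}\int\partial_{v_p}\chi\;\partial_{y_p}\partial_y^kU\,d\mu.
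\]
Integrate from $0$, and use \eqref{heat} and $1-\int\chi\,d\mu\le\e^{1/200}$. This yields
\[
\int\chi\,\partial_y^kU\,d\mu\approx\partial_y^kU(0,0)\approx\nabla^k\Rm(x,0).
\]
Next, integrating by parts twice and then $k$ more times,
\begin{align*}
\int\chi\,\mathcal H[U]_{ij}\He_{k+2}\,d\mu&=\frac14\int U_{ipjq}\,\partial_p\partial_q(\chi\He_{k+2})\,d\mu\\
&\approx(k+1)(k+2)\Sym\int\chi\,\He_k\otimes U\,d\mu\\
&\approx(k+1)(k+2)(2\sqrt\sigma)^k\Sym\int\chi\,\partial_y^kU\,d\mu.
\end{align*}
By \eqref{Elin}, $E$ may be replaced by $\mathcal E[U]$. Since $\sigma^{-3/2}\int_0^\sigma s^{(k+1)/2}ds=\frac2{k+3}\sigma^{k/2}$, the proposition follows.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{A}]
Commutators of covariant derivatives acting on $\Rm$ are $O(\omega^2)$. So $\nabla^k\Rm(x,0)$ is within $O(\omega^2)$ of a tensor satisfying the hypotheses of Lemma \ref{alg}. Combining that lemma, Proposition \ref{coef} and \eqref{Pars}, we obtain
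\begin{equation}\label{bes}
\Big(\sum_{k=0}^mb_k\sigma^k|\nabla^k\Rm|^2(x,0)\Big)^{1/2}\le\|\chi E(\sigma,\cdot)\|_{L^2(\mu)}+C\e^{\frac12+\frac1{400}},\qquad b_k=\frac{2^k(k+2)}{4\,k!\,(k+3)}.
\end{equation}
Observe that
\[
2b_k\int_0^T\sigma^{k+1}\big(1-\sqrt{\sigma/T}\big)d\sigma=\frac{2b_kT^{k+2}}{(k+2)(2k+5)}=c_kT^{k+2}.
\]
Take the $L^2$ norm of \eqref{bes} with respect to $2\sigma(1-\sqrt{\sigma/T})\,d\sigma$ on $[0,T]$. By \eqref{logj},
\[
\Big(\sum_{k=0}^mc_kT^{k+2}|\nabla^k\Rm|^2(x,0)\Big)^{1/2}\le\Big(\int_{|v|\le L/20}-\log j_v(T)\,d\mu\Big)^{1/2}+o(\sqrt\e).
\]
For $|v|\le L/20$ we have $0\le-\log j_v(T)=O^*(\omega^2)$, so $-\log j_v(T)\le(1+o(1))(1-j_v(T))$. Moreover, by \eqref{Vj},
\[
\int_{|v|\le L/20}(1-j_v(T))\,d\mu\le\mu(T_xM\setminus\Omega(T))+\int_{\Omega(T)}(1-j_v(T))\,d\mu=1-\cV_{x,0}(T)\le\e.
\]
The theorem follows from the choice of $T$.
\end{proof}

\section{The proof of Theorem \ref{C}}

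Theorem \ref{B} provides a large almost Euclidean ball at time $0$. We now extend it backward in time.

\begin{Lemma}\label{ext}
Let $(M^i,g^i_t,x_i)_{t\in[-T_i,0]}$ be pointed Ricci flows with $\inj_{g_0^i}(x_i)\ge D_i$ and $D_i^2\sup_{B_0(x_i,D_i)}|\Rm|(\cdot,0)\to0$. Let $\delta\in(0,1)$.
\begin{enumerate}[(a)]
\item If $T_i=1$ and $D_i\to\infty$, then $|\Rm|\to0$ uniformly on $B_0(x_i,1)\times[-1+\delta,0]$.
\item If $D_i=1$ and $T_i\to\infty$, then $|\Rm|\to0$ uniformly on $B_0(x_i,1-\delta)\times[-1,0]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may pass to subsequences freely.

(a) Suppose that at some time $s\ge-1+\delta$ the injectivity radius at $x_i$ tends to infinity, and the curvature tends to $0$ on each ball of fixed radius about $x_i$. This holds for $s=0$. Apply Theorem \ref{back} at scale $\sqrt\delta$ at all points of these balls. It gives a curvature bound on the time interval $[s-2c\delta,s]$, where $c=c(n)$, and the bound is independent of the radius. A subsequence therefore converges smoothly to a complete flow with bounded curvature which is Euclidean at time $s$. By Kotschwar's theorem \cite{Ko}, two complete Ricci flows with bounded curvature that agree at the final time coincide. So the limit is static. Thus the curvature tends to $0$ on $[s-c\delta,s]$, and the supposition holds at time $s-c\delta$. Finitely many steps prove (a).

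(b) Identify $B_0(x_i,1)$ with $B(0,1)$ by normal coordinates. By Theorem \ref{back} and Shi's estimates, there is $a=a(n,\delta)\in(0,\frac12)$ such that the flows converge locally smoothly on $B(0,1-\delta/4)\times(-2a,0]$. The limit is Euclidean at time $0$. It has $R\ge0$, because $R_{g^i}\ge-\frac n{2(t+T_i)}$. By the strong maximum principle it is Ricci-flat, hence static and Euclidean.

By Theorem \ref{Bam}(c), $\cN_{x_i,0}(1)\ge-C$. Also, for every $T$,
\[
2\int_{-T}^0\int|\Ric|^2d\nu_{x_i,0|t}\,dt=R(x_i,0)-\int R\,d\nu_{x_i,0|-T}\le o(1).
\]
So Theorem \ref{static} applies. Let $y_i\in B(0,1-\delta)$ be arbitrary. On $B(0,1-\delta/2)$ we have $\ell(\cdot,a)\le C$, and thus $K(x_i,0|\cdot,-a)\ge c$. By Theorem \ref{static}(b), we may assume that $\psi_i^{-1}(y_i,-a)\to(y,-a)\in\mathcal R$. Since $|\Rm|(y_i,-a)\to0$, the curvature of $g_X$ vanishes at $y$. As $\psi_i^*\partial_t\to\partial_t$, the world-lines $\{y_i\}\times[-1,-a]$ converge to $\{y\}\times[-1,-a]$, so the curvature tends to $0$ along them. On $[-a,0]$ this was shown above.
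\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $D=(1-\delta/2)L$. By Theorem \ref{B}, $\inj_{g_0}(x)\ge D$ and $D^2|\Rm|(\cdot,0)\le L^2\e^c$ on $B_0(x,D)$. Theorem \ref{back} at the scale $\min\{L/2,\sqrt T\}$ gives the first assertion.

If the second assertion were false, there would be counterexamples with $\e_i\to0$ and either $T_i/L_i^2\to0$ or $T_i/L_i^2\to\infty$. In the first case, rescale so that $T_i=1$. Lemma \ref{ext}(a) then gives $r_{\Rm}\ge(1-\delta)\sqrt{T_i}$ for large $i$. In the second case, rescale so that $D_i=1$. Lemma \ref{ext}(b) then gives, in the original scale, $r_{\Rm}\ge(1-\delta/2)D_i\ge(1-\delta)L_i$ for large $i$. Both conclusions are contradictions.
\end{proof}

\section{Optimality}\label{opt}

Taking a product with a Euclidean space changes neither $\cV$ nor $|\nabla^k\Rm|$. So it suffices to give each example in the lowest dimension.

\subsection{The radius}
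On the flat cylinder $S^1\times\R$ with circumference $2L$, we have $\inj=L$ and
\[
\cV(1)=(4\pi)^{-1/2}\int_{-L}^Le^{-s^2/4}ds\ge1-e^{-L^2/4}=1-\e.
\]

For Theorem \ref{C}, take Eguchi--Hanson metrics converging to the cone $\R^4/\{\pm1\}$, with base points converging to a point at distance $L$ from the vertex. These flows are static, and $\ell(\cdot,1)=d^2/4$. On the cone, $\int(4\pi)^{-2}e^{-d^2/4}$ is the Gaussian measure of a half-space whose boundary is at distance $L$ from the center. This is at least $1-\e/2$. By Fatou's lemma, \eqref{H} holds far enough along the sequence. The curvature blows up near the vertex, so $r_{\Rm}\le L+o(1)$.

\subsection{The constants $c_k$}
The remaining examples require a lower bound for $\cV$.

\begin{Lemma}\label{conv}
Suppose that a flow on $\R^2\times[-1,0]$ has $R\ge-1$ and satisfies \eqref{close} with $D=10L$ and $T=1$. Then
\[
1-\cV_{0,0}(1)\le\e^4+2\int_{|v|\le L}\int_0^1\sigma(1-\sqrt\sigma)|E|^2d\sigma\,d\mu.
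\]
\end{Lemma}

\begin{proof}
Let $|v|\le L$. A minimizer ending at $\gamma_v(1)$ has $\cL$-length at most $\cL(\gamma_v)\le2L^2+1$. By $R\ge-1$ and the Cauchy--Schwarz inequality, it stays in $B(0,10L)$ and has Euclidean length at most $3L$. By \eqref{geo}, its initial vector then has norm at most $2L$. The map $w\mapsto\gamma_w(1)$ is injective on $\{|w|\le2L\}$ by \eqref{curve}, so the minimizer is $\gamma_v$. Hence $v\in\Omega(1)$. Now use \eqref{Vj}, \eqref{logj}, $1-j\le-\log j$, and $\mu(|v|>L)=\e^4$.
\end{proof}

Fix $k\ge0$ and $\lambda\in(0,1)$. The trigonometric polynomial
\[
\phi(y)=\lambda^{-k}\sin^k(\lambda y_1)\cos(\lambda y_1)
\]
has mean zero. So there is a solution $h$ of the heat equation on $\R^2\times[-1,0]$, itself a trigonometric polynomial in $y_1$, with $-\Delta h(\cdot,0)=\phi$. For small $a>0$, let $e^{2w}|dy|^2$ be the periodic Ricci flow with $w(\cdot,-1)=ah(\cdot,-1)$. Since $\partial_tw=e^{-2w}\Delta w$, we have $w=ah+O(a^2)$ in every $C^l$. Thus the curvature is $aU+O(a^2)$, where $U_{1212}(y,\sigma)=-\Delta h(y,-\sigma)$.

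The tensor $U$ solves $(\partial_\sigma+\Delta)U=0$ and the linear Bianchi identities. So the computation in Proposition \ref{coef} is exact for $\mathcal E[U]$, with $\chi=1$ and for all orders. The Hermite coefficients of $\mathcal E[U]$ of orders $0$ and $1$ vanish. Apply Lemmas \ref{lin} and \ref{conv} with $a$ in the role of $\e$, and then \eqref{Pars}. We get
\[
1-\cV_{0,0}(1)\le a^2\sum_{l\ge0}c_l|\partial^lU(0,0)|^2+o(a^2)\qquad\text{as }a\to0.
\]
The $l$-th derivative of $\phi$ at $0$ vanishes for $l<k$, has norm $k!$ for $l=k$, and has norm at most $(k+1)^l\lambda^{l-k}$ for $l>k$. So the sum of the terms with $l\ne k$ tends to $0$ with $\lambda$. Letting $a\to0$ and then $\lambda\to0$, we obtain flows with $\cV_{0,0}(1)\to1$ and
\[
c_k|\nabla^k\Rm|^2(0,0)\ge(1-o(1))\big(1-\cV_{0,0}(1)\big).
\]
Hence $c_k$ is optimal.

\subsection{The exponent $\Psi$}
Fix $\rho,\tau\in[0,1)$ and a small $\delta>0$. Let $\zeta$ attain the minimum in \eqref{Psi}, and put
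\[
a=\e^{(1-\zeta^2)/2+\delta},\qquad z=(\zeta L,0)\in\R^2.
\]
Fix a smooth radial function $h$ such that $-\Delta h$ is nonnegative, nonzero, and supported in the unit disc. Start the Ricci flow at time $-1$ from the complete metric $e^{2ah(y-z)}|dy|^2$. By the maximum principle, the flow exists on $[-1,0]$ and satisfies $R\ge0$ and $|\nabla^kR|\le C_ka$ for all $k\ge0$. Since $h$ grows logarithmically, \eqref{close} holds on $B(0,10L)$ with $\omega=\e^{\delta/2}$.

We first verify \eqref{H} at $(0,0)$. The flow is rotationally symmetric about $z$ and has nonnegative curvature. So $d=d_s(z,\cdot)$ satisfies $\Delta d\ge0$ and $\partial_sd\le0$. For $p>0$, the function
\[
Ca\exp\big(-p(d-2)+(p^2+1)(1+s)\big)
\]
is therefore a supersolution of $\Box-1$, and it dominates $R$ at $s=-1$. Since $\Box R=R^2\le R$, it dominates $R$ on $[-1,0]$. Optimize in $p$, and interpolate with the bounds $|\nabla^kR|\le C_ka$. This gives
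\[
|\nabla^kR|(\cdot,-\sigma)\le Ca\exp\Big(-(1-\delta)\frac{(d-3)_+^2}{4(1-\sigma)}\Big)\qquad(k\le2).
\]
Let $|v|\le L$. At $\gamma_v(\sigma)$ we have $d\ge|z|-2\sqrt\sigma|v|-1$. Since $4\sigma+2(1-\sigma)\le4$, the Cauchy--Schwarz inequality gives
\[
|v|^2+\frac{(d-3)_+^2}{2(1-\sigma)}\ge\frac{(|z|-4)_+^2}4.
\]
Consequently, with $h_v$ as in \eqref{Elin},
\[
e^{-|v|^2}h_v^2\le L^Ca^2e^{-(1-\delta)(|z|-4)_+^2/4}\le\e^{1+\delta-o(1)}.
\]
By \eqref{Elin} and Lemma \ref{conv}, $\cV_{0,0}(1)\ge1-\e$ for small $\e$.

Now let $y$ be the point on the nonnegative first axis with $d_0(0,y)=\rho L$. Testing with straight segments gives $\ell_{y,-\tau}(\cdot,1-\tau)\le\frac{(|y-z|+2)^2}{4(1-\tau)}+1$ on the unit disc about $z$. Since $\Box R\ge0$ and $K\ge u$,
\[
R(y,-\tau)\ge\int R\,d\nu_{y,-\tau|-1}\ge ca\exp\Big(-\frac{(|y-z|+2)^2}{4(1-\tau)}\Big)\ge\e^{\Psi(\rho,\tau)+2\delta}.
\]
As $\delta$ is arbitrary, the exponent $\Psi(\rho,\tau)$ is optimal.

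\begin{thebibliography}{Bam20a}
\bibitem[Bam20a]{Bam20a} R. H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.
\bibitem[Bam20b]{Bam20b} R. H. Bamler, \emph{Compactness theory of the space of super Ricci flows}, Invent. Math. 233 (2023); arXiv:2008.09298.
\bibitem[Bam20c]{Bam20c} R. H. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.
\bibitem[Bam21]{Bam21} R. H. Bamler, \emph{On the fundamental group of non-collapsed ancient Ricci flows}, arXiv:2110.02254.
\bibitem[CZ]{CZ} L. Cheng and Y. Zhang, \emph{An $\epsilon$-regularity theorem for Perelman's reduced volume}, arXiv:2502.15219.
\bibitem[C+]{CC} B. Chow et al., \emph{The Ricci flow: techniques and applications. Part I}, Amer. Math. Soc., 2007.
\bibitem[CK]{CK} B. Chow and R. Koirala, \emph{The Fisher metric of the Ricci flow heat kernel}, arXiv:2608.14478.
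\bibitem[Gr]{Gr} A. Gray, \emph{The volume of a small geodesic ball of a Riemannian manifold}, Michigan Math. J. 20 (1973).
\bibitem[HN]{HN} H.-J. Hein and A. Naber, \emph{New logarithmic Sobolev inequalities and an $\epsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014).
\bibitem[HP]{HP} S. Huang and Z. Peng, \emph{Local entropy and pseudolocality for complete Ricci flows}, arXiv:2612.05623.
\bibitem[Ko]{Ko} B. Kotschwar, \emph{Backwards uniqueness for the Ricci flow}, Int. Math. Res. Not. (2010).
\bibitem[P]{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem[WZ]{WZ} G. Wang and Y. Zhang, \emph{A gap theorem for metric solitons and its applications}, arXiv:2608.19565.
\bibitem[Xu]{Xu} G. Xu, \emph{An equation linking $\mathcal W$-entropy with reduced volume}, arXiv:1211.6354.
\bibitem[Ye]{Ye} R. Ye, \emph{On the $l$-function and the reduced volume of Perelman I}, Trans. Amer. Math. Soc. 360 (2008).
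\bibitem[Yo]{Yo} T. Yokota, \emph{Perelman's reduced volume and a gap theorem for the Ricci flow}, Comm. Anal. Geom. 17 (2009).
\end{thebibliography}

\end{document}
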